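\documentclass[12pt]{article}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Si}{\Sigma}
\newcommand{\ed}{\mathrm{d}}
\newcommand{\dS}{\,\mathrm{d}\Sigma}
\newcommand{\db}{\overline{\partial}}
\newcommand{\zb}{\overline{z}}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\sff}{\mathrm{II}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\ind}{i_{\mathcal{A}_h}}
\newcommand{\nul}{n_{\mathcal{A}_h}}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\dvg}{div}

\begin{document}
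\title{A short proof of the index estimate for constant mean curvature surfaces in three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Seemungal--Sharp upper bound for the index and nullity of a closed branched constant mean curvature (CMC) surface in an orientable three-manifold. The proof also improves the constant and the topological term.
\end{abstract}

\section{Introduction}

In dimension $m\geq3$, the Cwikel--Lieb--Rozenbljum inequality controls the number of negative eigenvalues of a Schr\"odinger operator $-\Delta-q$ by $\int q_+^{m/2}$. Building on the heat kernel proof of Li and Yau \cite{LY}, Cheng and Tysk \cite{CT} obtained from it a bound for the index of a minimal submanifold in terms of its volume and total curvature.

\subsection{The case of surfaces}

For $m=2$ the inequality fails, and an index bound has to exploit the geometric origin of the potential. Ejiri and Micallef \cite{EM} achieved this for minimal surfaces by comparing the second variations of area and energy. Seemungal and Sharp \cite{SS} extended the comparison, and with it the index bound, to CMC surfaces. Our purpose is to give a short proof of their theorem.

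\paragraph{Terminology}
Let $\Si$ be a closed connected Riemann surface of genus $g$, and let $N$ be an oriented Riemannian three-manifold with cross product $\times$. For $h\in\R$, a \emph{branched CMC $h$-immersion} is a smooth weakly conformal map $u:\Si\to N$ which is an immersion away from finitely many branch points and satisfies, in local coordinates $z=x+iy$,
\begin{equation}\label{eq:cmc}
\nabla_{\partial_x}u_x+\nabla_{\partial_y}u_y=h\,u_x\times u_y .
\end{equation}
If $\nu$ is the unit normal in the direction of $u_x\times u_y$ and $A=-\nabla\nu$ is the shape operator, this says that $\operatorname{tr}A=h$. The number of branch points, counted with multiplicity, is $b$. We use the induced metric on $\Si$ and its area element $\ed\Si$. The Jacobi operator is $L=-\Delta-|A|^2-\Ric(\nu,\nu)$, where $\Ric$ is the Ricci tensor of $N$, and its quadratic form is
\[
Q(f)=\int_\Si|\nabla f|^2-\bigl(|A|^2+\Ric(\nu,\nu)\bigr)f^2\dS,\qquad f\in C^\infty(\Si).
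\]
As in \cite{SS}, $\ind$ denotes the largest dimension of a subspace on which $Q$ is negative definite, and $\nul=\dim\ker L$. For an isometric embedding $N\hookrightarrow\R^d$ with second fundamental form $\sff$, we let $J=\sup_{|X|=1}|\sff(X,X)|$ be the supremum of its principal curvatures, and we may assume $J<\infty$.

\begin{theorem}[Seemungal--Sharp: Theorem 1.2 and Remark 1.3 in \cite{SS}]\label{thm:SS}
Every branched CMC $h$-immersion $u:\Si\to N\hookrightarrow\R^d$ satisfies
\[
\ind+\nul\leq\frac{60}{\pi}(4J^2+h^2)\Area(\Si)+r,\qquad
r=\begin{cases}
6g-6-2b&\text{if } b\leq 2g-3,\\
4g-2+2\lfloor -b/2\rfloor&\text{if } 2g-2\leq b\leq 4g-4,\\
0&\text{if } b\geq 4g-3.
\end{cases}
\]
When $u$ is totally umbilic, the term $r$ may be omitted.
\end{theorem}

The proof in \cite{SS} starts from the Hessians of area and enclosed volume in arbitrary, non-normal directions, and a comparison of the Hessians of area and energy. The theorems of Riemann--Roch and Clifford then reduce the problem to the index of a weighted energy. That index is estimated using Urakawa's comparison of heat traces \cite{U}, the Michael--Simon inequality, and a differential inequality for the heat kernel from \cite{CT}. Seemungal \cite{S} has since derived the comparison of Hessians in a different way and applied the same scheme to capillary surfaces.

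We prove the following statement directly.

\begin{theorem}\label{thm:main}
Every branched CMC $h$-immersion $u:\Si\to N\hookrightarrow\R^d$ satisfies
\[
\ind+\nul\leq\frac{15e}{16\pi}(4J^2+h^2)\Area(\Si)+6g-6-2b .
\]
When $u$ is totally umbilic, the estimate also holds with the term $6g-6-2b$ omitted.
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains Theorem \ref{thm:SS}, because $\frac{15e}{16\pi}<1<\frac{60}{\pi}$ and $6g-6-2b\leq r$. In the first range of $b$ the last inequality is an equality. In the second, $r\geq4g-3-b>6g-6-2b$. In the third, $6g-6-2b\leq-2g\leq0$.
\end{remark}

The proof has three steps.
\begin{enumerate}
\item We change the connection on $u^*TN$ so that it sees only the trace-free part of $A$. Two integrations by parts then compare $Q$ with the Dirichlet integral of the new connection. No Hessian other than $Q$ is needed.
\item We count all solutions of the first order equation under which the comparison holds. Only the index of $\db$ enters, so there is no need for Clifford's theorem or a division into cases.
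\item We bound low eigensections pointwise by integrating against a Euclidean Gaussian. This replaces the Sobolev inequality, the heat kernel estimate and the comparison of heat traces.
\end{enumerate}

The first order equation, and the idea of solving it by Riemann--Roch, are due to Ejiri and Micallef. For minimal surfaces, the gain from its purely tangential solutions already appears in \cite[Theorem 3.1]{EM}. The identity of the first step is equivalent to a special case of the comparison in \cite{SS}, and Cheng and Zhou \cite{CZ} proved a related comparison for CMC spheres. Shifting $A$ by a multiple of the identity is the device behind Lawson's correspondence \cite{La}. The third step combines the computation in Huisken's monotonicity formula \cite{H} with a dimension argument of Li \cite{Li}; comparison with the ambient heat kernel on minimal submanifolds goes back to Cheng, Li and Yau \cite{CLY}.

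Sections \ref{sec:comparison} and \ref{sec:bound} contain the proof. Appendix \ref{app} verifies two standard facts which need comment only when $u$ has branch points.

\section{Comparison of the second variation with a Dirichlet integral}\label{sec:comparison}

Let $u$ be a branched CMC $h$-immersion, and let $j$ be the complex structure of $\Si$. On $u^*TN$ define
\begin{equation}\label{eq:D}
D_Xv=\nabla_Xv+\tfrac h2\,\ed u(jX)\times v .
\end{equation}
This connection is smooth on all of $\Si$, and it is metric because the added term is skew in $v$.

The normal $\nu$ extends smoothly over the branch points. The \emph{ramified tangent bundle} $\xi=\nu^\perp\subset u^*TN$, with complex structure $\nu\times(\cdot)$, is a complex line bundle of degree $2-2g+b$ (Lemma \ref{lem:branch}). Projecting $\nabla$ gives a complex linear connection $\nabla^\top$ on $\xi$. Away from the branch points we use $\ed u$ to identify $T\Si$ with $\xi$. Then $j=\nu\times(\cdot)$, and $\nabla^\top$ is the Levi-Civita connection of $\Si$.

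We carry out pointwise computations away from the branch points, in a positive orthonormal frame $E_1,E_2$. The Hodge star on one-forms is conformally invariant. Hence $|\alpha|^2\dS$ and $(\dvg\alpha)\dS=\ed{*\alpha}$ are smooth on all of $\Si$ whenever the one-form $\alpha$ is, and Stokes' theorem applies with no contribution from the branch points. In particular $Q$ has smooth coefficients, so $\ind$ and $\nul$ are finite.

Let $B=-D\nu$, a smooth $\xi$-valued one-form on $\Si$. Since $jX\times\nu=X$,
\[
B=A-\tfrac h2\operatorname{Id}.
\]
Thus $B$ is symmetric and trace-free, or equivalently complex antilinear, and it vanishes identically exactly when $u$ is totally umbilic. For $\sigma\in\Gamma(\xi)$ and $f\in C^\infty(\Si)$ we have $jX\times\sigma=-\inner{X,\sigma}\nu$, and so
\begin{equation}\label{eq:Dv}
D_X(\sigma+f\nu)=\bigl(\nabla^\top_X\sigma-fBX\bigr)+\inner{\nabla f+B\sigma,X}\,\nu .
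\end{equation}

Write $\Rm(X,Y,Z,W)=\inner{\nabla_X\nabla_YZ-\nabla_Y\nabla_XZ-\nabla_{[X,Y]}Z,W}$ for the curvature of $N$. Let $\kappa=\Rm(E_1,E_2,E_2,E_1)$, and let $K$ be the Gauss curvature of $\Si$. Since $h$ is constant, the Gauss equation and the traced Codazzi equation read
\begin{equation}\label{eq:GC}
K=\kappa+\tfrac14h^2-\tfrac12|B|^2,\qquad
\sum_i\inner{(\nabla^\top_{E_i}B)\sigma,E_i}=-\Ric(\sigma,\nu).
\end{equation}

\paragraph{The conformality equation}
Split $\nabla^\top\sigma=\partial\sigma+\db\sigma$ into its complex linear and antilinear parts, which are pointwise orthogonal. Following \cite{EM}, we consider pairs $(f,\sigma)$ with
\begin{equation}\label{eq:conf}
\db\sigma=fB .
\end{equation}
Geometrically, this says that the variation $\sigma+f\nu$ keeps $u$ conformal to first order.

\begin{theorem}[cf.\ Theorem 2.1 in \cite{EM} and in \cite{SS}]\label{thm:identity}
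If $f\in C^\infty(\Si)$ and $\sigma\in\Gamma(\xi)$ satisfy \eqref{eq:conf}, then $v=\sigma+f\nu$ satisfies
\[
\int_\Si|Dv|^2\dS=Q(f)+\int_\Si\sum_i\Rm(v,E_i,E_i,v)+\frac{h^2}{4}\bigl(2f^2+|\sigma|^2\bigr)\dS .
\]
\end{theorem}

\begin{proof}
By \eqref{eq:Dv}, \eqref{eq:conf} and $B^2=\frac12|B|^2\operatorname{Id}$,
\begin{equation}\label{eq:expand}
|Dv|^2=|\partial\sigma|^2+|\nabla f|^2+2\inner{\nabla f,B\sigma}+\tfrac12|B|^2|\sigma|^2 .
\end{equation}
We integrate the first and third terms by parts.

The one-form $\theta=\inner{j\sigma,\nabla^\top\sigma}$ is smooth on $\Si$. The curvature of $\nabla^\top$ on the pair $(E_1,E_2)$ is $-Kj$, so
\[
\ed\theta(E_1,E_2)=2\inner{j\nabla^\top_{E_1}\sigma,\nabla^\top_{E_2}\sigma}-K|\sigma|^2=|\partial\sigma|^2-|\db\sigma|^2-K|\sigma|^2 .
\]
Stokes' theorem, \eqref{eq:conf} and the Gauss equation give
\begin{equation}\label{eq:first}
\int_\Si|\partial\sigma|^2\dS=\int_\Si|B|^2f^2+\bigl(\kappa+\tfrac14h^2-\tfrac12|B|^2\bigr)|\sigma|^2\dS .
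\end{equation}

The vector field $fB\sigma$ is dual to the one-form $-f\inner{D\nu,\sigma}$, which is also smooth on $\Si$. As $B$ is antilinear, $\inner{B,\nabla^\top\sigma}=\inner{B,\db\sigma}=f|B|^2$. With the Codazzi equation this gives
\begin{equation}\label{eq:second}
0=\int_\Si\dvg(fB\sigma)\dS=\int_\Si\inner{\nabla f,B\sigma}-f\Ric(\sigma,\nu)+|B|^2f^2\dS .
\end{equation}

Integrate \eqref{eq:expand} and insert \eqref{eq:first} and \eqref{eq:second}. The terms in $|B|^2|\sigma|^2$ cancel, leaving
\[
\int_\Si|Dv|^2\dS=\int_\Si|\nabla f|^2-|B|^2f^2+2f\Ric(\sigma,\nu)+\bigl(\kappa+\tfrac14h^2\bigr)|\sigma|^2\dS .
\]
This is the claimed identity, since $|B|^2=|A|^2-\frac12h^2$ and
\[
\sum_i\Rm(v,E_i,E_i,v)=\kappa|\sigma|^2+2f\Ric(\sigma,\nu)+f^2\Ric(\nu,\nu).\qedhere
\]
\end{proof}

\section{The CMC index bound: proof of the main theorem}\label{sec:bound}

We use the Riemann--Roch theorem in the following form (see e.g.\ \cite{GH}). If $\xi$ is a complex line bundle with connection over $\Si$, then $\db:\Gamma(\xi)\to\Omega^{0,1}(\xi)$ has finite-dimensional kernel and cokernel, and their complex dimensions differ by $\deg\xi+1-g$. All dimensions below are real, so for the ramified tangent bundle
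\begin{equation}\label{eq:RR}
\dim\ker\db-\dim\coker\db=-(6g-6-2b).
\end{equation}

\begin{theorem}\label{thm:lift}
Let $u$ be a branched CMC $h$-immersion, and suppose that the sectional curvatures of $N$ are at most $\kappa_0$. There is a subspace $W\subset\Gamma(u^*TN)$ with
\[
\dim W\geq\ind+\nul-(6g-6-2b)
\]
such that every $v=\sigma+f\nu\in W$ satisfies
\begin{equation}\label{eq:low}
\int_\Si|Dv|^2\dS\leq\Bigl(\kappa_0+\frac{h^2}{4}\Bigr)\int_\Si2f^2+|\sigma|^2\dS .
\end{equation}
When $u$ is totally umbilic, also $\dim W\geq\ind+\nul$.
\end{theorem}

\begin{proof}
Let $V\subset C^\infty(\Si)$ be the sum of $\ker L$ and a subspace of dimension $\ind$ on which $Q$ is negative definite. Then $\dim V=\ind+\nul$ and $Q\leq0$ on $V$. Put
\[
W=\{\sigma+f\nu:\ f\in V,\ \sigma\in\Gamma(\xi),\ \db\sigma=fB\}.
\]
Inequality \eqref{eq:low} follows from Theorem \ref{thm:identity}, because $\sum_i|v\wedge E_i|^2=2f^2+|\sigma|^2$.

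The projection $W\to V$, $\sigma+f\nu\mapsto f$, has kernel $\ker\db$. Its image is the kernel of the map $V\to\coker\db$, $f\mapsto[fB]$. Hence
\[
\dim W\geq\dim\ker\db+\dim V-\dim\coker\db,
\]
and \eqref{eq:RR} gives the first bound. If $B\equiv0$, then $W$ contains $f\nu$ for every $f\in V$, which gives the second.
\end{proof}

\begin{remark}
If $4\kappa_0+h^2<0$, then \eqref{eq:low} forces $W=0$, so $\ind+\nul\leq6g-6-2b$. This recovers the estimate in negative curvature of \cite[Theorem 1.5]{SS}, apart from its borderline case $4\kappa_0+h^2=0$.
\end{remark}

To bound $\dim W$ from above we use the next theorem, which is proved in Section \ref{sec:count}.

\begin{theorem}\label{thm:count}
Let $u:\Si\to\R^d$ be a branched conformal immersion whose mean curvature vector $\vec H=\Delta u$ satisfies $|\vec H|^2\leq M$. Let $\calV$ be a Riemannian vector bundle of rank $k$ over $\Si$ with a metric connection $D$, and let $\Lambda>0$. If $W\subset\Gamma(\calV)$ is a subspace on which $\int_\Si|Dv|^2\dS\leq\Lambda\int_\Si|v|^2\dS$, then
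\[
\dim W\leq\frac{ke}{4\pi}\Bigl(2\Lambda+\frac M4\Bigr)\Area(\Si).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $M=4J^2+h^2$. As a map to $\R^d$, $u$ has mean curvature vector $\vec H=h\nu+\sum_i\sff(E_i,E_i)$. The sum is normal to $N$, so $|\vec H|^2\leq M$. Moreover $M>0$, since otherwise $u$ would be harmonic and therefore constant.

By the Gauss equation for $N\hookrightarrow\R^d$, the sectional curvatures of $N$ are at most $J^2$. Let $W$ be given by Theorem \ref{thm:lift} with $\kappa_0=J^2$. Since $2f^2+|\sigma|^2\leq2|v|^2$, Theorem \ref{thm:count} applies with $k=3$ and $\Lambda=M/2$, and yields
\[
\dim W\leq\frac{15e}{16\pi}M\Area(\Si).
\]
The two lower bounds for $\dim W$ in Theorem \ref{thm:lift} now give the two assertions.
\end{proof}

\subsection{Proof of Theorem \ref{thm:count}}\label{sec:count}

Let $\phi_1,\dots,\phi_\ell$ be $L^2$-orthonormal eigensections of $D^*D$ accounting for all its eigenvalues $\lambda_\alpha\leq\Lambda$, and let $U$ be their span. They are smooth on $\Si$, and $\dim W\leq\ell$ by the min-max principle (Lemma \ref{lem:spectrum}). We claim that, for every $v\in U$ and every point $p$ which is not a branch point,
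\begin{equation}\label{eq:sup}
|v(p)|^2\leq c\int_\Si|v|^2\dS,\qquad\text{where } c=\frac{e}{4\pi}\Bigl(2\Lambda+\frac M4\Bigr).
\end{equation}

Write $v=\sum a_\alpha\phi_\alpha$ and, for $t\geq0$, set $w=\sum a_\alpha e^{\lambda_\alpha t}\phi_\alpha$. Then $\partial_tw=D^*Dw$, so
\[
(\partial_t+\Delta)|w|^2=2|Dw|^2\geq0,\qquad\int_\Si|w|^2\dS\leq e^{2\Lambda t}\int_\Si|v|^2\dS .
\]
Next let $P=u-u(p)$, with components $P^\top$ and $P^\perp$ tangent and normal to the surface, and let
\[
G=\frac1{4\pi t}\,e^{-|P|^2/4t}.
\]
From $\nabla|P|^2=2P^\top$ and $\Delta|P|^2=4+2\inner{P^\perp,\vec H}$ we obtain
\[
(\partial_t-\Delta)G=\Bigl(\frac{|P^\perp|^2}{4t^2}+\frac{\inner{P^\perp,\vec H}}{2t}\Bigr)G
=\Bigl(\Bigl|\frac{P^\perp}{2t}+\frac{\vec H}{2}\Bigr|^2-\frac{|\vec H|^2}{4}\Bigr)G\geq-\frac M4\,G .
\]
For $t>0$ both $|w|^2$ and $G$ are smooth on $\Si$. By Green's formula, $I(t)=\int_\Si|w|^2G\dS$ therefore satisfies
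\[
I'(t)=\int_\Si G\,(\partial_t+\Delta)|w|^2+|w|^2(\partial_t-\Delta)G\dS\geq-\frac M4\,I(t).
\]
Thus $e^{Mt/4}I(t)$ is non-decreasing.

In normal coordinates $\zeta$ at $p$ we have $|P|=(1+o(1))|\zeta|$ and $\ed\Si=(1+o(1))\,\ed\zeta$. Restricting the integral to this chart, rescaling by $\sqrt t$ and using Fatou's lemma gives $\liminf_{t\downarrow0}I(t)\geq|v(p)|^2$. Since $G\leq1/(4\pi t)$, it follows that for every $t>0$
\[
|v(p)|^2\leq e^{Mt/4}I(t)\leq\frac{e^{(2\Lambda+M/4)t}}{4\pi t}\int_\Si|v|^2\dS .
\]
The choice $t=(2\Lambda+M/4)^{-1}$ proves \eqref{eq:sup}.

Finally, the function $\Theta=\sum_\alpha|\phi_\alpha|^2$ is unchanged if the $\phi_\alpha$ are replaced by any other orthonormal basis of $U$. The sections in $U$ which vanish at $p$ form a subspace of codimension at most $k$, so there is an orthonormal basis with at most $k$ members not vanishing at $p$. Hence $\Theta(p)\leq kc$ by \eqref{eq:sup}, and
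\[
\dim W\leq\ell=\int_\Si\Theta\dS\leq kc\Area(\Si).\tag*{$\square$}
\]

\appendix

\section{Branch points}\label{app}

The first lemma relies on the Koszul--Malgrange theorem \cite{KM}: a complex vector bundle with connection $D$ over a Riemann surface has a holomorphic structure whose local holomorphic sections are the solutions of $D_{\partial_{\zb}}s=0$.

\begin{lemma}\label{lem:branch}
The normal $\nu$ of a branched CMC $h$-immersion extends smoothly to $\Si$, and $\xi=\nu^\perp$ has degree $2-2g+b$.
\end{lemma}

\begin{proof}
Extend $D$, $\times$ and $\inner{\cdot,\cdot}$ complex linearly in each argument. Since $j\partial_{\zb}=-i\partial_{\zb}$ and $u_{\zb}\times u_z=-\frac i2u_x\times u_y$, equations \eqref{eq:cmc} and \eqref{eq:D} give $D_{\partial_{\zb}}u_z=0$. So $u_z$ is a local holomorphic section of $u^*TN\otimes\C$. Near a branch point $z=0$ of multiplicity $m$ we may therefore write
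\[
u_x-iu_y=z^m(Z_1-iZ_2),
\]
where $Z_1,Z_2$ are smooth real sections which do not both vanish at $0$. By conformality they are orthogonal and of equal length. Hence $\nu=Z_1\times Z_2/|Z_1|^2$ is smooth, and $u_x=z^mZ_1$ in the complex line bundle $\xi$. Thus $\ed u$ is a section of $\operatorname{Hom}_\C(T\Si,\xi)$ whose zeros have total index $b$, and $\deg\xi=\deg T\Si+b$.
\end{proof}

\begin{lemma}\label{lem:spectrum}
In the setting of Theorem \ref{thm:count}, there are smooth sections $\phi_\alpha$, orthonormal in $L^2(\ed\Si)$, and numbers $0\leq\lambda_\alpha\to\infty$ such that $D^*D\phi_\alpha=\lambda_\alpha\phi_\alpha$ away from the branch points. Moreover $\dim W\leq\#\{\alpha:\lambda_\alpha\leq\Lambda\}$.
\end{lemma}

\begin{proof}
Fix a smooth conformal metric $g_0$ on $\Si$. Then $\ed\Si=\rho\,\ed\Si_0$, where $\rho\geq0$ is smooth with finitely many zeros. The integral $\int_\Si|Dv|^2\dS$ is the same for $g_0$ as for the induced metric.

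The norm $\|v\|_*^2=\int_\Si|Dv|^2+|v|^2\dS$ is equivalent to that of $W^{1,2}(g_0)$. Otherwise there would be sections of unit $W^{1,2}$ norm with $\|\cdot\|_*\to0$. By Rellich's theorem a subsequence would converge in $W^{1,2}$ to a non-zero section $v$ with $\int_\Si\rho|v|^2\,\ed\Si_0=0$, which is impossible.

Again by Rellich's theorem, $\int_\Si|v|^2\dS$ is a compact, positive definite quadratic form on $(W^{1,2},\|\cdot\|_*)$. The spectral theorem diagonalises it and gives a basis $\phi_\alpha$ of weak solutions of $D^{*_0}D\phi_\alpha=\lambda_\alpha\rho\,\phi_\alpha$, where the adjoint is taken for $g_0$. These are smooth by elliptic regularity.

For $v=\sum a_\alpha\phi_\alpha$ we have $\int_\Si|v|^2\dS=\sum a_\alpha^2$ and $\int_\Si|Dv|^2\dS=\sum\lambda_\alpha a_\alpha^2$. So the map $v\mapsto(a_\alpha)_{\lambda_\alpha\leq\Lambda}$ is injective on $W$.
\end{proof}

\begin{thebibliography}{99}

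\bibitem{CZ} D.~R. Cheng and X.~Zhou, Existence of constant mean curvature 2-spheres in Riemannian 3-spheres, \emph{Comm. Pure Appl. Math.} 76 (2023), 3374--3436.

\bibitem{CLY} S.-Y. Cheng, P.~Li and S.-T. Yau, Heat equations on minimal submanifolds and their applications, \emph{Amer. J. Math.} 106 (1984), 1033--1065.

\bibitem{CT} S.-Y. Cheng and J.~Tysk, Schr\"odinger operators and index bounds for minimal submanifolds, \emph{Rocky Mountain J. Math.} 24 (1994), 977--996.

\bibitem{EM} N.~Ejiri and M.~Micallef, Comparison between second variation of area and second variation of energy of a minimal surface, \emph{Adv. Calc. Var.} 1 (2008), 223--239; arXiv:0708.2188.

\bibitem{GH} P.~Griffiths and J.~Harris, \emph{Principles of Algebraic Geometry}, Wiley, New York, 1978.

\bibitem{H} G.~Huisken, Asymptotic behavior for singularities of the mean curvature flow, \emph{J. Differential Geom.} 31 (1990), 285--299.

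\bibitem{KM} J.-L. Koszul and B.~Malgrange, Sur certaines structures fibr\'ees complexes, \emph{Arch. Math.} 9 (1958), 102--109.

\bibitem{La} H.~B. Lawson, Complete minimal surfaces in $S^3$, \emph{Ann. of Math.} 92 (1970), 335--374.

\bibitem{Li} P.~Li, On the Sobolev constant and the $p$-spectrum of a compact Riemannian manifold, \emph{Ann. Sci. \'Ecole Norm. Sup.} 13 (1980), 451--468.

\bibitem{LY} P.~Li and S.-T. Yau, On the Schr\"odinger equation and the eigenvalue problem, \emph{Comm. Math. Phys.} 88 (1983), 309--318.

\bibitem{S} L.~Seemungal, Index estimates for CMC and minimal surfaces with capillary boundary, arXiv:2603.18783.

\bibitem{SS} L.~Seemungal and B.~Sharp, Index estimates for constant mean curvature surfaces in three-manifolds by energy comparison, arXiv:2411.02932.

\bibitem{U} H.~Urakawa, Stability of harmonic maps and eigenvalues of the Laplacian, \emph{Trans. Amer. Math. Soc.} 301 (1987), 557--589.

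\end{thebibliography}

\end{document}
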